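\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\sE}{\mathsf{E}}
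\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}

\title[Zeros of expected characteristic polynomials]{Zeros of expected characteristic polynomials via matrix-valued finite free convolution. Applications to noncommutative polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We locate the zeros of the expected characteristic polynomial of an arbitrary self-adjoint noncommutative polynomial in independently rotated Hermitian $d\times d$ contractions. For a sum these zeros are real, but in general they are not. We prove that they always lie within $O(d^{-1/2}\log^{3/2}d)$ of the real line, and within $O(d^{-1/2}\log^{5/2}d)$ of the spectrum of the corresponding free model. The constants depend only on the noncommutative polynomial, and the exponent $1/2$ is optimal.

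The proof writes the expected characteristic polynomial as a matrix-valued finite free convolution, for which we obtain a uniform asymptotic formula and a zero-free region. In particular, the finite free commutator of any two real-rooted polynomials has nearly real zeros, whose distribution approaches that of the free commutator.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $A_1,\dots,A_m$ be Hermitian $d\times d$ matrices of norm at most $1$, let $U_1,\dots,U_m$ be independent Haar unitary matrices, and let $P$ be a self-adjoint polynomial in $m$ noncommuting variables. This paper is about the zeros of the \textbf{expected characteristic polynomial}
\begin{equation}\label{def:f}
f(x)=\EE\det\big(x-P(U_1A_1U_1^*,\dots,U_mA_mU_m^*)\big).
\end{equation}
We compare them with the \textbf{free model}, that is, with the law $\mu$ of $P(a_1,\dots,a_m)$, where the $a_l$ are free and $a_l$ has the spectral distribution of $A_l$.

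For the sum of two matrices, and for the product of two positive ones, the expected characteristic polynomial is a finite free convolution \cite{MSS}. In these cases its zeros are real, by theorems of Walsh \cite{Walsh} and Szeg\H{o} \cite{Szego}. The largest zero is controlled by the transforms of free probability \cite{MSS}, and the zero distribution approaches the free convolution \cite{Marcus,AP,AGP}.

Much less is known for other $P$. Campbell \cite{Campbell} computed $f$ for the commutator $i(X_1X_2-X_2X_1)$. Campbell, Morales and Perales \cite{CMP} conjectured that it is real-rooted and proved this under an additional hypothesis. Recently, Campbell, Perales and Popa \cite{CPP} proved real-rootedness for the sum, the difference and the positive product of a rotated matrix and its transpose. They also used concentration of measure to find the limiting zero distribution for general polynomials in these two matrices.

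The usual proofs of real-rootedness average over perturbations of rank one (see, e.g., \cite{HPS}), a structure that is lost when a variable occurs in $P$ more than once. The conclusion is lost too: $f$ can have non-real zeros already for $P=(X_1-X_2)^2$. This leaves two questions for general $P$. How far from the real line can the zeros be? Can some of them stay away from the spectrum of the free model? Weak convergence answers neither, since it ignores $o(d)$ zeros. Strong convergence of the eigenvalues \cite{CM} does not answer them either, since the zeros of $f$ come from cancellation in the expectation.

We answer both questions, up to logarithmic factors. Theorem~\ref{thm:zeros} states that every zero $z$ of $f$ satisfies
\begin{equation}\label{intro:main}
|\Im z|\le C\,\frac{(\log d)^{3/2}}{\sqrt d},\qquad
\dist(z,\supp\mu)\le C\,\frac{(\log d)^{5/2}}{\sqrt d},
\end{equation}
where $C$ depends only on $P$. No genericity or regularity is required of $P$ or of the matrices, which may have outliers and eigenvalues of any multiplicity. Example~\ref{ex:sharp} has zeros with imaginary part of order $d^{-1/2}$, so the exponent is optimal in both bounds. We know of no earlier estimate of this kind, even for the commutator. We do not prove the exact real-rootedness conjectured in \cite{CMP}, and we do not know whether the logarithms in \eqref{intro:main} can be removed.

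The method is to represent $f(x)$ as a finite free convolution with matrix coefficients and to compare this convolution with its free counterpart. Their ratio turns out to be bounded by a power of $d$, and to satisfy a transport equation with an error term of order $1/d$. Iterating the equation about $\log d$ times turns the crude bound into an asymptotic formula, which leaves no room for zeros.

Several ingredients are known. The reduction to a linear pencil is the linearization trick \cite{HT,Anderson}. Our centering lemma is a form of operator-valued subordination \cite{BMS}, obtained from the Earle--Hamilton theorem as in \cite{HRS}. The integral behind the crude bound is the fermionic color--flavor transformation \cite{Zirnbauer}, which we derive from Howe duality (compare \cite{BG}). Iteration with Cauchy estimates on shrinking domains is familiar from the abstract Cauchy--Kovalevskaya theorem \cite{Nirenberg}. Averaged determinants of unitary pencils with fixed coefficients are studied in \cite{JR}.

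Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:general} treats the matrix-valued convolution, and Section~\ref{sec:nc} applies the result to \eqref{def:f}. The extremal example and the commutator are discussed in Section~\ref{sec:examples}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}\

We write $M_n$ for the complex $n\times n$ matrices, $\|\cdot\|$ for the operator norm, and $\Im Y=(Y-Y^*)/(2i)$. Throughout, $d\ge 2$. Given $k,m\ge1$, put
$$
n=mk,\qquad D=mk^2,
$$
and let $\cB\subset M_n$ be the algebra of block diagonal matrices with $m$ blocks of size $k$, so that $\dim\cB=D$. The trace on $M_n$ is $\Tr$, and $\tr$ is the trace of a linear operator on $\cB$. We identify $K\in M_n$ with $K\otimes 1_d$. A determinant is taken in $M_n$ unless its argument involves $d\times d$ matrices.

We use two conditional expectations: the map $\sE\colon M_n\to\cB$ that keeps the diagonal blocks, and the normalized partial trace $\tau\colon M_n\otimes M_d\to M_n$. Both are averages of unitary conjugations. Hence, by the concavity of $\log\det$,
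\begin{equation}\label{concavity}
\det Y\le\det \sE Y\quad(0\le Y\in M_n),\qquad
\det Y\le(\det\tau Y)^d\quad(0\le Y\in M_n\otimes M_d).
\end{equation}

\subsection{Matrix-valued finite free convolution}\

\begin{definition}
Let $K\in M_n$ and $Z=Z_1\oplus\dots\oplus Z_m$, with $Z_l\in M_k\otimes M_d$. For independent Haar unitary matrices $U_1,\dots,U_m\in M_d$, put $Z^U=\bigoplus_l(1_k\otimes U_l)Z_l(1_k\otimes U_l)^*$. The \textbf{matrix-valued finite free convolution} of $Z_1,\dots,Z_m$ with kernel $K$ is
$$
F(K,Z)=\EE\det(1-KZ^U).
$$
\end{definition}

Formula \eqref{integral} below shows that $F$ depends on $Z_l$ only through the polynomial $\zeta\mapsto\det(1-\zeta Z_l)$ on $M_k$, and that it is linear in each of these $m$ polynomials. For $k=1$, $m=2$ and $K=\left(\begin{smallmatrix}0&1\\1/x&0\end{smallmatrix}\right)$, the function $x^dF$ is the multiplicative finite free convolution of the characteristic polynomials of $Z_1$ and $Z_2$.

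\subsection{The free model}\

Let $(\cA,\varphi)$ be the reduced free product of $m$ copies of $M_d$ with the normalized trace. Freeness means that $\varphi$ vanishes on every product of trace-zero matrices in which neighboring factors come from different copies \cite{NSbook}. We apply $\varphi$ entrywise to matrices over $\cA$. Placing the entries of $Z_l$ in the $l$-th copy gives an element $Z^\infty\in M_n\otimes\cA$ of the same norm as $Z$. For $\|K\|\,\|Z\|<1$, the free counterpart of $F$ is
$$
N(K,Z)=\exp\big(d\,\Tr\varphi\log(1-KZ^\infty)\big).
$$

For a smooth path $Y_t$ of invertible matrices over $\cA$, put
\begin{equation}\label{def:ell}
\ell(Y)=d\,\Tr\varphi\big(Y_t^{-1}\dot Y_t\big).
\end{equation}
Since $\varphi$ is a trace, $\ell$ obeys the same rules as the logarithmic derivative of a determinant. It is additive over products and over the diagonal blocks of a block triangular matrix, and $\ell(1-RS)=\ell(1-SR)$. It is the derivative of $d\,\Tr\varphi\log Y_t$ whenever the logarithm is defined by holomorphic functional calculus. If all entries of $Y_t$ lie in one copy of $M_d$, it is the logarithmic derivative of the ordinary determinant.

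\subsection{Two classical results}\

The first is a special case of skew Howe duality \cite[Theorem 4.1.1]{Howe}.

\begin{thmx}\label{thm:Howe}
Let $V$ be the subspace of $\bigwedge^{kd}(\C^{2k}\otimes\C^d)$ on which $U(d)$ acts by the character $\det^k$. Then $V$ is the irreducible representation of $GL_{2k}(\C)$ with highest weight $(d,\dots,d,0,\dots,0)$, where $d$ occurs $k$ times.
\end{thmx}

By Weyl's dimension formula and the formula for the eigenvalue of the Casimir element,
\begin{equation}\label{dimCasimir}
\dim V=\prod_{i\le k<j\le 2k}\frac{d+j-i}{j-i}\le(d+1)^{k^2},\qquad
\sum_{i,j}E_{ij}E_{ji}\Big|_V=kd(d+k),
\end{equation}
where the $E_{ij}$ are the matrix units of $\mathfrak{gl}_{2k}$.

\begin{thmx}[Earle and Hamilton \cite{EH}]\label{thm:EH}
A holomorphic map from the open unit ball of a complex Banach space into a concentric ball of radius $r<1$ has exactly one fixed point.
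\end{thmx}

\section{General results}\label{sec:general}

In this section $\|Z\|\le1$, and all constants depend only on $k$ and $m$. Our goal is the following asymptotic formula.

\begin{theorem}\label{thm:general}
There is a constant $C_0$ with the following property. For every $Z$ with $\|Z\|\le1$ there is a holomorphic function $\Gamma(\cdot,Z)$ on the open unit ball of $M_n$ such that, for $0<y<1$ and $\|K\|\le1-y$,
\begin{enumerate}
\item[(i)] $2^{-D/2}\le|\Gamma(K,Z)|\le(2/y)^{D/2}$, and $\Gamma(K,Z\otimes1_M)=\Gamma(K,Z)$ for all $M\ge1$;
\item[(ii)] $|F(K,Z)/N(K,Z)|\le(d+1)^D$;
\item[(iii)] if $y\ge C_0(\log d)^{3/2}/\sqrt d$, then
$$
\left|\frac{F(K,Z)}{N(K,Z)\,\Gamma(K,Z)}-1\right|\le\frac{C_0\log d}{d\,y^2}\le\frac12,
$$
and in particular $F(K,Z)\neq0$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $k=1$, the Grace--Walsh--Szeg\H{o} theorem gives $F(K,Z)\ne0$ in the whole open unit ball. This fails for general $k$, by Lemma~\ref{lem:linearization} and Example~\ref{ex:sharp}. Part (iii) is thus a substitute for that theorem with matrix coefficients.
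\end{remark}

We fix $Z$ and often drop it from the notation.

\subsection{Centering}\

Let $\|K\|\le r$, where $0<r<1$. For $a,b\in\cB$ with $\|a\|<1$ and $\|b\|\le1$, put
\begin{equation}\label{def:prime}
K'=(1-Kb)^{-1}(K-a),\qquad Z'=(1-Za)^{-1}(Z-b).
\end{equation}
Equivalently,
\begin{equation}\label{primeLinear}
K(1+bK')=a+K',\qquad Z(1+aZ')=b+Z'.
\end{equation}
Direct multiplication gives
\begin{equation}\label{factorization}
(1-KZ)(1+aZ')=(1-Kb)(1-K'Z'),\qquad (1-aZ)(1+aZ')=1-ab.
\end{equation}
The same identities hold for $Z^U$ and $Z^\infty$, with $Z'$ replaced by $(Z')^U$ and $(Z')^\infty$. We will also use the locally defined function
$$
\Psi(K;a,b)=\log\det(1-Kb)-\log\det(1-ab)+\frac1d\log\det(1-aZ).
$$
If $R=(1-Kb)^{-1}K$, then $K'=R(1-ba)-a$. Thus $\sE K'=0$ is equivalent to $\sE R=a(1-ba)^{-1}$, that is, to $\partial_b\Psi=0$. In the same way, $\tau Z'=0$ is equivalent to $\partial_a\Psi=0$.

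\begin{lemma}\label{lem:centering}
The equation $\tau Z'=0$ has a unique solution $b=\phi_Z(a)$, and the equation $\sE K'=0$ has a unique solution $a=\phi_K(b)$. The map $h=\phi_K\circ\phi_Z$ has a unique fixed point $a$ in the open unit ball of $\cB$, and this point depends holomorphically on $K$. With $b=\phi_Z(a)$, we have $\|a\|\le r$, $\|b\|\le1$, and
\begin{equation}\label{ward}
\tau\big(Z'^*(1-a^*a)Z'\big)\le1-b^*b,\qquad
\sE\big(K'^*(1-r^2b^*b)K'\big)\le r^2-a^*a.
\end{equation}
The spectral radius of the derivative $h'(a)$ is at most $2r/(1+r)$.
\end{lemma}

\begin{proof}
If $\|Y\|<1$, then $\Re(1-Y)^{-1}\ge1/2$. Hence $\tau((1-Za)^{-1})$ and $\sE((1-Kb)^{-1})$ are invertible. The equations $\tau Z'=0$ and $\sE K'=0$, which are linear in $b$ and in $a$ respectively, therefore have unique solutions, and these are holomorphic.

By \eqref{primeLinear}, $(b+Z')^*(b+Z')\le(1+aZ')^*(1+aZ')$. When $\tau Z'=0$, applying $\tau$ removes the cross terms and gives the first inequality in \eqref{ward}. In particular, $\|\phi_Z(a)\|\le1$. Likewise, $\sE K'=0$ implies the second inequality and $\|\phi_K(b)\|\le r$. So Theorem~\ref{thm:EH} applies to $h$.

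Let $a$ be the fixed point, and let $1<\lambda<(1+r)/(2r)$. The map $a+\lambda(h-a)$ fixes $a$ and has norm at most $r+2r(\lambda-1)<1$ on the unit ball. Cauchy's estimate for its iterates shows that the powers of $\lambda h'(a)$ are bounded, which gives the bound on the spectral radius. In particular $1-h'(a)$ is invertible, and the implicit function theorem gives the holomorphic dependence.
\end{proof}

From now on $(a,b)$ is this pair, which we call the \textbf{centering} of $K$. Using the principal logarithm, we define
\begin{equation}\label{def:Gamma}
\Gamma(K)=\exp\Big(-\frac12\tr\log\big(1-h'(a)\big)\Big).
\end{equation}
For $r=1-y$, every eigenvalue $\lambda$ of $h'(a)$ satisfies $y/2\le|1-\lambda|\le2$. The map $h$ does not change when $Z$ is replaced by $Z\otimes1_M$. This proves Theorem~\ref{thm:general}(i).

Moreover, $\Re(1-\lambda)>0$, so $|\Im\log\Gamma|\le\pi D/4$ in the unit ball. By the Borel--Carath\'eodory inequality on complex lines through $K$,
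\begin{equation}\label{GammaSlow}
|\Gamma(\widetilde K)|\le C\,|\Gamma(K)|\qquad\text{if }\|K\|\le1-y\text{ and }\|\widetilde K-K\|\le y/2.
\end{equation}

The next lemma joins $K$ to a block diagonal kernel along a path with constant centering.

\begin{lemma}\label{lem:ray}
For $0\le s\le1$, the matrix $K_s=(a+sK')(1+sbK')^{-1}$ is well defined and $\|K_s\|\le r$. Its centering is $(a,b)$, and $(K_s)'=sK'$. Furthermore, $K_0=a$, $K_1=K$, and $\|K_s-a\|\le4s/(1-r)$.
\end{lemma}

\begin{proof}
For a vector $\xi$, the function $\|(a+sK')\xi\|^2-r^2\|(1+sbK')\xi\|^2$ is convex in $s$, because $r\|b\|\le1$. It is nonpositive at $s=0$ and, by \eqref{primeLinear}, at $s=1$. So it is nonpositive on $[0,1]$. If $(1+sbK')\xi=0$, it follows that $(a+sK')\xi=0$. Then $\xi=ba\xi$, and so $\xi=0$. Thus $K_s$ exists and $\|K_s\|\le r$.

By its definition, $K_s-a=s(1-K_sb)K'$. This gives $(K_s)'=sK'$, and uniqueness identifies the centering. The last bound follows from $\|K'\|\le2/(1-r)$.
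\end{proof}

\begin{lemma}\label{lem:N}
We have
\begin{equation}\label{Nexplicit}
N(K,Z)=\frac{\det(1-Kb)^d\,\det(1-aZ)}{\det(1-ab)^d},\qquad
\frac{F(K,Z)}{N(K,Z)}=F(K',Z').
\end{equation}
\end{lemma}

\begin{proof}
Both sides of the first identity are holomorphic in $K$, do not vanish, and equal $1$ at $K=0$. The right side is $e^{d\Psi}$ at a critical point in $(a,b)$. So its logarithmic derivative in a direction $\epsilon$ is $-d\Tr(\epsilon\, b(1-Kb)^{-1})$. That of the left side is $-d\Tr(\epsilon\,\varphi[Z^\infty(1-KZ^\infty)^{-1}])$.

Write $Y=(Z')^\infty$. By \eqref{primeLinear} and \eqref{factorization},
$$
Z^\infty(1-KZ^\infty)^{-1}=(b+Y)(1-K'Y)^{-1}(1-Kb)^{-1}.
$$
It therefore suffices to show that $\varphi[(b+Y)(1-sK'Y)^{-1}]=b$ at $s=1$. The diagonal blocks of $K'$ vanish and the entries of $Z'$ have trace zero. By freeness, $\varphi[(K'Y)^j]=0$ for $j\ge1$, and $\varphi[Y(K'Y)^j]=0$ for $j\ge0$. This proves the equality for small $s$. By Lemma~\ref{lem:ray} and \eqref{factorization}, $1-sK'Y$ is invertible for all $s\in[0,1]$, so the equality extends by analyticity.

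For the second identity, take determinants in \eqref{factorization} for $Z^U$ and average.
\end{proof}

\subsection{A polynomial bound and a differential equation}\

We pass to homogeneous coordinates. For an $n\times2n$ matrix $\cK=(\cK_1,\cK_2)$, put
$$
\widetilde F(\cK)=\EE\det(\cK_1+\cK_2Z^U),
$$
so that $\widetilde F(1,-K)=F(K,Z)$. The group of invertible $2\times2$ matrices over $\cB$, which is $GL_{2k}(\C)^m$, acts on $\cK$ from the right. For $E$ in its Lie algebra and a function $G$, let
$$
\partial_EG(\cK)=\frac{d}{dt}G(\cK e^{tE})\Big|_{t=0},\qquad
\cC=\sum_E\partial_E\partial_{E^T},
$$
where the sum runs over the $4D$ matrix units. The Casimir operator $\cC$ commutes with the right action.

\begin{proposition}\label{prop:Howe}
We have $\cC\widetilde F=(nd^2+Dd)\widetilde F$. If $\|K\|<1$, then $|F(K,Z)/N(K,Z)|\le(d+1)^D$.
\end{proposition}

\begin{proof}
Let $\mathbf z_l\in\bigwedge^{kd}(\C^{2k}\otimes\C^d)$ be the exterior product of the columns of $\binom{1}{Z_l}$. Then $\det(\cK_1+\cK_2Z)=\Phi_\cK(\mathbf z_1,\dots,\mathbf z_m)$, where $\Phi_\cK$ is multilinear and
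$$
\Phi_{\cK g}(\mathbf z_1,\dots,\mathbf z_m)=\Phi_\cK(g_1\mathbf z_1,\dots,g_m\mathbf z_m).
$$
Rotating $Z_l$ replaces $\mathbf z_l$ by $(\det U_l)^{-k}U_l\mathbf z_l$. The average of this vector is $\Pi\mathbf z_l$, where $\Pi$ is the orthogonal projection onto the space $V$ of Theorem~\ref{thm:Howe}. Hence $\widetilde F(\cK)=\Phi_\cK(\Pi\mathbf z_1,\dots,\Pi\mathbf z_m)$, and the differential equation follows from \eqref{dimCasimir}.

The vector $\mathbf e$ that corresponds to $Z_l=0$ is a unit vector of $V$. By Schur orthogonality,
$$
\Pi\mathbf z=\dim V\int_{U(2k)}\langle\mathbf z,g\mathbf e\rangle\,g\mathbf e\,dg.
$$
Let $\binom pq$, with $p,q\in\cB$, be the first block column of $g\in U(2k)^m$. The Cauchy--Binet formula gives, for all $K$ and $Z$,
\begin{equation}\label{integral}
F(K,Z)=(\dim V)^m\int_{U(2k)^m}\det(p-Kq)^d\,\det(p^*+q^*Z)\,dg.
\end{equation}

Now let $\|K\|\le r<1$. Put $G_1=1-a^*a>0$, $G_2=1-r^2b^*b>0$, and
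$$
\widehat K=G_2^{1/2}K'G_1^{-1/2},\qquad \widehat Z=G_1^{1/2}Z'G_2^{-1/2}.
$$
By \eqref{Nexplicit}, $F(K,Z)/N(K,Z)=F(\widehat K,\widehat Z)$. By \eqref{ward},
$$
\sE\widehat K=0,\qquad\tau\widehat Z=0,\qquad\sE(\widehat K^*\widehat K)\le1,\qquad\tau(\widehat Z^*\widehat Z)\le1.
$$
For almost every $g$ the matrix $p$ is invertible, and $\zeta=qp^{-1}\in\cB$ satisfies $\det(1+\zeta^*\zeta)=|\det p|^{-2}$. Inequalities \eqref{concavity} give
\begin{align*}
|\det(1-\widehat K\zeta)|^2&\le\det\big(1+\zeta^*\sE(\widehat K^*\widehat K)\zeta\big)\le|\det p|^{-2},\\
|\det(1+\zeta^*\widehat Z)|^2=|\det(1+\widehat Z\zeta^*)|^2&\le\det\big(1+\zeta\,\tau(\widehat Z^*\widehat Z)\zeta^*\big)^d\le|\det p|^{-2d}.
\end{align*}
So the integrand in \eqref{integral} for $(\widehat K,\widehat Z)$ has modulus at most $1$, and the bound follows from \eqref{dimCasimir}.
\end{proof}

This proves Theorem~\ref{thm:general}(ii).

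\subsection{The transport equation}\

On the open unit ball put
$$
v=\frac FN,\qquad w=\frac v\Gamma.
$$
For $\cK=\cK_1(1,-K)$, with $\cK_1$ invertible and $\|K\|<1$, let $\widetilde N(\cK)=(\det\cK_1)^dN(K)$ and $\widetilde v(\cK)=v(K)$. Then $\widetilde F=\widetilde N\widetilde v$.

\begin{proposition}\label{prop:transport}
Along the path of Lemma~\ref{lem:ray},
\begin{equation}\label{transport}
s\,\frac{d}{ds}\,w(K_s)=\frac1{2d}\,\frac{(\cC\widetilde v)(1,-K_s)}{\Gamma(K_s)},\qquad 0<s\le1.
\end{equation}
\end{proposition}

\begin{proof}
We first move the centering to the origin. Let $\cZ=\binom1Z$ and $g=\left(\begin{smallmatrix}1&a\\b&1\end{smallmatrix}\right)$. Then
$$
(1,-K_s)g=(1-K_sb)(1,-sK'),\qquad g\binom1{Z'}=\cZ(1+aZ').
$$
For a row $\mathbf a$ and a column $\mathbf b$, each with two entries in $\cB$, consider
\begin{equation}\label{homogeneous}
\frac{\det(\cK\mathbf b)^d\,\det(\mathbf a\cZ)}{\det(\mathbf a\mathbf b)^d}.
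\end{equation}
This expression does not change when $\mathbf a$ is multiplied on the left, or $\mathbf b$ on the right, by an invertible element of $\cB$. By Lemma~\ref{lem:N}, $\widetilde N(\cK)$ is its value at a critical point that depends holomorphically on $\cK$. For $\cK=(1,-K_s)$ this point is $\mathbf a=(1,-a)$, $\mathbf b=\binom1b$.

The substitution $(\cK,\mathbf a,\mathbf b)\mapsto(\cK g^{-1},\mathbf ag^{-1},g\mathbf b)$ turns \eqref{homogeneous} into a constant multiple of the same expression for $Z'$. In the new variables the critical point is $\mathbf a=(1,0)$, $\mathbf b=\binom10$. Fix $s$ and write $X=sK'$. Near $\cK=(1,-X)$ we obtain
$$
\widetilde N(\cK g^{-1})=\mathrm{const}\cdot e^{d\Lambda(\cK)},\qquad
\Lambda(\cK)=\log\det\cK_1+L(-\cK_1^{-1}\cK_2).
$$
Here $L(X+\epsilon)$ is the value of
$$
\log\det\big(1-(X+\epsilon)\beta\big)-\log\det(1-\alpha\beta)+\frac1d\log\det(1-\alpha Z')
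$$
at a critical point $(\alpha,\beta)=O(\epsilon)$.

Define two operators on $\cB$ by $\Theta\beta=\sE(X\beta X)$ and $\Sigma\alpha=\tau(Z'\alpha Z')$. Both are symmetric for the bilinear form $\Tr(\alpha\beta)$. Since $\sE X=0$ and $\tau Z'=0$, the last displayed function equals
$$
-\Tr\big((\sE\epsilon)\beta\big)-\tfrac12\Tr(\beta\,\Theta\beta)+\Tr(\alpha\beta)-\tfrac12\Tr(\alpha\,\Sigma\alpha)
$$
up to terms of third order in $(\epsilon,\alpha,\beta)$. To first order, the critical point equations are $\beta=\Sigma\alpha$ and $\alpha=\sE\epsilon+\Theta\beta$.

The maps $\phi_Z$ and $\phi_{K_s}$ are defined by the vanishing of the two partial gradients. This condition is preserved by separate changes of coordinates in $\mathbf a$ and $\mathbf b$. Hence $S=\Theta\Sigma$ is similar to the operator $h'(a)$ for the kernel $K_s$. In particular, $1-S$ is invertible, and
\begin{equation}\label{Ljet}
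L(X+\epsilon)=-\tfrac12\Tr\big((\sE\epsilon)\,H\sE\epsilon\big)+O(\|\epsilon\|^3),
\end{equation}
where $H=\Sigma(1-S)^{-1}$ is symmetric. Since $S$ is proportional to $s^2$, definition \eqref{def:Gamma} gives
\begin{equation}\label{GammaODE}
s\frac{d}{ds}\log\Gamma(K_s)=T,\qquad\text{where }T=\tr\big(S(1-S)^{-1}\big)=\tr(H\Theta).
\end{equation}

Next we differentiate $\Lambda$ at $(1,-X)$. Let $e$ run over the matrix units of $\cB$, put $e'=e^T$, and let $e^{ij}$ be the $2\times2$ matrix with $e$ in position $(i,j)$ and zeros elsewhere. By \eqref{Ljet} and $\Tr(Xe)=0$,
\begin{equation}\label{firstder}
\partial_{e^{11}}\Lambda=\Tr e,\qquad
\partial_{e^{12}}\Lambda=\partial_{e^{21}}\Lambda=\partial_{e^{22}}\Lambda=0.
\end{equation}
The flows of the $e^{11}$ and $e^{22}$ keep the diagonal blocks of $-\cK_1^{-1}\cK_2$ equal to zero, and $\log\det\cK_1$ is linear along them. So these generators contribute nothing to $\cC\Lambda$. For the remaining ones,
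\begin{align*}
(1,-X)\exp(te^{12})\exp(t'e'^{21})&=(1-t'Xe'+tt'ee',\ te-X),\\
(1,-X)\exp(t'e'^{21})\exp(te^{12})&=(1-t'Xe',\ t(1-t'Xe')e-X).
\end{align*}
In both cases $-\cK_1^{-1}\cK_2=X-te+t'Xe'X$ to first order, so the mixed derivative of $L$ is $\Tr(e\,H\Theta e')$. The mixed derivative of $\log\det\cK_1$ is $\Tr(ee')=1$ in the first case and $0$ in the second. Summing over $e$, we get
$$
\cC\Lambda=D+2T,\qquad \sum_E\partial_E\Lambda\,\partial_{E^T}\Lambda=n.
$$

Finally, apply $\cC$ to $\widetilde F(\cK g^{-1})=\mathrm{const}\cdot e^{d\Lambda(\cK)}\,\widetilde v(\cK g^{-1})$ at $\cK=(1,-X)$. By \eqref{firstder}, the cross terms involve only the derivative of $\widetilde v(\cK g^{-1})$ along the curve $(e^t,-sK')$, and this derivative is $-s\frac{d}{ds}v(K_s)$. The operator $\cC$ commutes with the right action, and $\cC\widetilde v$ is invariant under left multiplication. So Proposition~\ref{prop:Howe} gives
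$$
(nd^2+Dd)\,v(K_s)=(nd^2+Dd+2dT)\,v(K_s)-2d\,s\frac{d}{ds}v(K_s)+(\cC\widetilde v)(1,-K_s).
$$
Together with \eqref{GammaODE}, this is \eqref{transport}.
\end{proof}

\subsection{Proof of the asymptotic formula}\

It remains to prove Theorem~\ref{thm:general}(iii). By parts (i) and (ii),
$$
W(y):=\sup_{\|K\|\le1-y}|w(K)|\le W_0:=2^{D/2}(d+1)^D.
$$
We claim that if $d^{-1/2}\le y<1$, $0<\delta\le y/2$ and $\|K\|\le1-y$, then
\begin{equation}\label{recursion}
|w(K)-1|\le\frac1d+\frac{C_1\log d}{d\,\delta^2}\,W(y-\delta).
\end{equation}

Take $r=1-y$ in Lemma~\ref{lem:ray}. At the kernel $K_0=a$ we have $(K_0)'=0$, and $\phi_a$ is constant. Hence $v(a)=\Gamma(a)=w(a)=1$. Let $s_0=1/(8W_0d^2)$. The Schwarz lemma in the ball of radius $y$ about $a$ gives
$$
|w(K_{s_0})-1|\le\frac{2W_0}{y}\,\|K_{s_0}-a\|\le\frac{8W_0s_0}{y^2}\le\frac1d.
$$

There is an absolute constant $c>0$ such that, for matrix units $E,E'$ and complex $|t|,|t'|\le c\delta$, the matrix $(1,-K_s)e^{tE}e^{t'E'}$ has the form $\cK_1(1,-\widetilde K)$ with $\|\widetilde K-K_s\|\le\delta$. Cauchy's estimate in $(t,t')$ and \eqref{GammaSlow} then give
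$$
|(\cC\widetilde v)(1,-K_s)|\le C\delta^{-2}\,|\Gamma(K_s)|\,W(y-\delta).
$$
Divide \eqref{transport} by $s$ and integrate over $[s_0,1]$. Since $\log(1/s_0)\le C\log d$, we obtain \eqref{recursion}.

Now let $y\ge C_0(\log d)^{3/2}/\sqrt d$, and put
$$
J=\lceil\log_2W_0\rceil\le C\log d,\qquad\delta=\frac y{4J},\qquad y_j=\frac y2-j\delta\quad(0\le j\le J).
$$
If $C_0$ is large enough, then $y_J=y/4\ge d^{-1/2}$ and $C_1\log d/(d\delta^2)\le1/2$. So \eqref{recursion} gives $W(y_j)\le2+W(y_{j+1})/2$ for $j<J$, and therefore
$$
W(y/2)\le4+2^{-J}W_0\le5.
$$
One more application of \eqref{recursion}, with $\delta=y/2$, gives $|w(K)-1|\le C\log d/(dy^2)$. Increasing $C_0$ if necessary, we obtain (iii). \qed

\section{Noncommutative polynomials}\label{sec:nc}

We return to the polynomial $f$ in \eqref{def:f} and the measure $\mu$. In this section all constants depend only on $P$. For $x\in\C\setminus\R$, put
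$$
\eta=\eta(x)=\min\{|\Im x|,1\},\qquad
\mathcal U(x)=\int\log(x-t)\,d\mu(t),
$$
with the principal branch of the logarithm. Since $f$ has real coefficients, estimates in the lower half-plane follow from those in the upper one.

\subsection{Representation as a finite free convolution}\

\begin{lemma}\label{lem:linearization}
There are $k\ge1$ and $c>0$ with the following property. For $\Im x>0$ there are $K$ and $Z$, with $\|K\|\le1-c\eta$ and $\|Z\|\le1$, such that
\begin{equation}\label{representation}
f(x)\,e^{-d\,\mathcal U(x)}=\frac{F(K,Z)}{N(K,Z)}.
\end{equation}
Replacing every $A_l$ by $A_l\otimes1_M$ leaves $K$ unchanged and replaces $Z$ by $Z\otimes1_M$.
\end{lemma}

\begin{proof}
Write $P=\sum_\sigma c_\sigma X_\sigma$, where $\sigma$ runs over the words of length at most $\deg P$. On the space with orthonormal basis $(e_\sigma)$, let $S_le_\sigma=e_{l\sigma}$ if $|\sigma|<\deg P$, and $S_le_\sigma=0$ otherwise. Put
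$$
\theta=\frac1{4m},\qquad R=1-\theta\sum_lS_l\otimes X_l,\qquad u=\sum_\sigma\overline{c_\sigma}\,\theta^{-|\sigma|}e_\sigma.
$$
Then $R$ is unipotent triangular and $P=u^*R^{-1}e_\emptyset$. Let
$$
J=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
B_l=\begin{pmatrix}0&S_l^*\\S_l&0\end{pmatrix},\quad
\xi=\frac1{\sqrt2}\binom u{e_\emptyset},\quad
Q=J-\theta\sum_lB_l\otimes X_l=J\begin{pmatrix}R&0\\0&R^*\end{pmatrix}.
$$
Since $P$ is self-adjoint, $\xi^*Q^{-1}\xi=P$.

Let $\varepsilon=\eta/(1+\|\xi\|^2)$, and consider the pencil
$$
\cL=\begin{pmatrix}1&0\\0&1+i\varepsilon J\end{pmatrix}\begin{pmatrix}x&\xi^*\\\xi&Q\end{pmatrix}.
$$
Its coefficients are $k\times k$ matrices, where $k$ depends only on $P$. By taking the Schur complement of $Q$, we see that $\det\cL$ is a nonzero multiple of $\det(x-P)$, with a factor that does not depend on the matrices $X_l$. We split the pencil as $\cL=\omega+\sum_lH_l$, where
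$$
\omega=\begin{pmatrix}x&\xi^*\\(1+i\varepsilon J)\xi&J+i\varepsilon\end{pmatrix}-\frac{i\varepsilon}2,\qquad
H_l=2i\theta\varepsilon-\theta\begin{pmatrix}0&0\\0&(1+i\varepsilon J)B_l\end{pmatrix}\otimes X_l.
$$
By the choice of $\varepsilon$,
$$
\Im\omega=\begin{pmatrix}\Im x-\varepsilon/2&\varepsilon\,\xi^*J/2\\\varepsilon J\xi/2&\varepsilon/2\end{pmatrix}\ge0.
$$
If $X_l$ is a Hermitian contraction, then $\Im H_l\ge\theta\varepsilon$ and $\|H_l\|\le1$.

Now take $X_l=A_l$ and put $Z_l=(H_l-i)(H_l+i)^{-1}$. Then
$$
1-Z_l^*Z_l=4\big((H_l+i)^{-1}\big)^*(\Im H_l)(H_l+i)^{-1}\ge\theta\varepsilon,\qquad H_l=i+2iZ_l(1-Z_l)^{-1}.
$$
Let $\iota\colon\C^k\to\C^n$ be the map $\zeta\mapsto(\zeta,\dots,\zeta)$, and put
$$
\Omega=\omega+im,\qquad K=1-2i\,\iota\,\Omega^{-1}\iota^*.
$$
The matrix $K$ is the identity on the orthogonal complement of the range of $\iota$. Also $K\iota=\iota(\omega-im)(\omega+im)^{-1}$. Hence $\|K\|\le1$.

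With $X_l=U_lA_lU_l^*$ we have $\cL=\Omega+2i\,\iota^*Z^U(1-Z^U)^{-1}\iota$. The identity $\det(1+Y_1Y_2)=\det(1+Y_2Y_1)$ then gives
$$
\det\cL=(\det\Omega)^d\,\frac{\det(1-KZ^U)}{\det(1-Z)}.
$$
Consequently, $\det(x-P)=\gamma\det(1-KZ^U)$ with a number $\gamma\ne0$ that does not depend on the $U_l$, and $f(x)=\gamma F(K,Z)$.

To identify $\gamma$, replace each $A_l$ by $tA_l$, $0\le t\le1$. This does not change $K$. In the free model, the same matrix identities and the rules for \eqref{def:ell} give
$$
\frac d{dt}\log\big(\gamma N(K,Z)\big)=\ell(1-KZ^\infty)-\ell(1-Z^\infty)=\ell(\cL)=\ell(x-P)=\frac d{dt}\big(d\,\mathcal U(x)\big).
$$
At $t=0$ we have $Z\in\cB$, so $\gamma N=\gamma F=(x-P(0))^d=e^{d\,\mathcal U(x)}$. Thus $\gamma N=e^{d\,\mathcal U(x)}$ at $t=1$ as well, which proves \eqref{representation}.

Finally, $\|Z\|\le r:=1-\theta\varepsilon/2$. We replace $(K,Z)$ by $(rK,Z/r)$, which changes neither $F$ nor $N$.
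\end{proof}

\subsection{Strong asymptotics}\

\begin{theorem}\label{thm:asymptotics}
The function $e^{d\,\mathcal U}$ extends holomorphically to $\C\setminus\supp\mu$. There are a constant $C$ and a holomorphic function $\Gamma$ on $\C\setminus\supp\mu$ such that
\begin{equation}\label{crude}
|\Gamma|\ge1/C,\qquad|f e^{-d\,\mathcal U}|\le d^{\,C}\qquad\text{on }\C\setminus\supp\mu,
\end{equation}
and, whenever $\eta(x)\ge C(\log d)^{3/2}/\sqrt d$,
\begin{equation}\label{strong}
\left|\frac{f(x)\,e^{-d\,\mathcal U(x)}}{\Gamma(x)}-1\right|\le\frac{C\log d}{d\,\eta^2}\le\frac12.
\end{equation}
Moreover, $|\Gamma(x)|\le C\eta^{-C}$ for $x\notin\R$.
\end{theorem}

\begin{proof}
For $\Im x>0$, let $\Gamma(x)=\Gamma(K,Z)$ with $K$ and $Z$ from Lemma~\ref{lem:linearization}, and let $\Gamma(\overline x)=\overline{\Gamma(x)}$. Off the real line, all the inequalities follow from Theorem~\ref{thm:general}. It remains to prove holomorphy and to cross the gaps of $\supp\mu$; then \eqref{crude} extends by continuity.

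Let $f_M$ be the polynomial \eqref{def:f} for the matrices $A_l\otimes1_M$, which have the same free model $\mu$. Put $v_M=f_Me^{-Md\,\mathcal U}$. By Theorem~\ref{thm:general} in dimension $Md$, we have $v_M\to\Gamma$ locally uniformly on $\C\setminus\R$ as $M\to\infty$. So $\Gamma$ is holomorphic there. We also have
\begin{equation}\label{uniformM}
|v_M(x)|\le C\eta^{-C}\qquad\text{for all }M\ge1\text{ and }x\notin\R.
\end{equation}
Indeed, where part (iii) of Theorem~\ref{thm:general} applies, this follows from the bound on $\Gamma$. Elsewhere $\eta\le C(Md)^{-1/3}$, and it follows from part (ii).

Let $\Delta$ be a disc centered at a point $x_0\in\R$ and disjoint from $\supp\mu$. Let $\widetilde{\mathcal U}$ be the continuation of $\mathcal U$ from the upper half of $\Delta$ to all of $\Delta$. On the lower half,
$$
\widetilde{\mathcal U}=\mathcal U+2\pi i\,\mu((x_0,\infty)).
$$
The functions $\widetilde v_M=f_Me^{-Md\,\widetilde{\mathcal U}}$ are holomorphic in $\Delta$ and satisfy \eqref{uniformM}. Since $\log\eta$ is integrable on circles, the sub-mean value inequality for $\log|\widetilde v_M|$ shows that they are locally uniformly bounded in $\Delta$. By Vitali's theorem they converge in $\Delta$ to a holomorphic function, which equals $\Gamma$ on the upper half.

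On the lower half, $\widetilde v_M=\kappa^Mv_M$ with $\kappa=\exp(-2\pi i\,d\,\mu((x_0,\infty)))$, and $v_M\to\Gamma\ne0$. Hence the sequence $\kappa^M$ converges, which forces $\kappa=1$. So both $e^{d\,\mathcal U}$ and $\Gamma$ are holomorphic in $\Delta$.
\end{proof}

\subsection{Location and distribution of the zeros}\

\begin{theorem}\label{thm:zeros}
Let $P$ be a self-adjoint polynomial in $m$ noncommuting variables. There is a constant $C=C(P)$ such that, for all $d\ge2$ and all Hermitian $A_1,\dots,A_m\in M_d$ of norm at most $1$, every zero $z$ of the polynomial \eqref{def:f} satisfies
$$
|\Im z|\le C\,\frac{(\log d)^{3/2}}{\sqrt d}\qquad\text{and}\qquad
\dist(z,\supp\mu)\le C\,\frac{(\log d)^{5/2}}{\sqrt d}.
$$
\end{theorem}

\begin{proof}
For each fixed $d$, the coefficients of the monic polynomial $f$ and the support of $\mu$ are bounded in terms of $P$ and $d$. So we may assume that $d$ is large. Let $\eta_0=C(\log d)^{3/2}/\sqrt d<1$ be the threshold in Theorem~\ref{thm:asymptotics}, and put
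$$
w=fe^{-d\,\mathcal U}/\Gamma.
$$
By \eqref{strong}, $|w-1|\le1/2$ for $|\Im x|\ge\eta_0$. This proves the first bound.

Let $\varrho=C'\eta_0\log d$, and suppose that $|\Im z|\le\eta_0$ and $\dist(z,\supp\mu)>\varrho$. Then $w$ is holomorphic on the closed disc of radius $\varrho$ about $z$, and \eqref{crude} gives $\log|w-1|\le C''\log d$ there. The strip $|\Im x|\le\eta_0$ contains a fraction at most $2\eta_0/\varrho$ of the boundary circle. If $C'$ is large enough, this fraction is less than $1/2$, and the sub-mean value inequality gives
$$
\log|w(z)-1|\le\frac{2\eta_0}{\varrho}\,C''\log d-\frac12\log2=\frac{2C''}{C'}-\frac12\log2<0.
$$
Hence $f(z)\neq0$.
\end{proof}

\begin{corollary}\label{cor:weak}
For each $d$, let $A_1^{(d)},\dots,A_m^{(d)}\in M_d$ be Hermitian contractions whose spectral distributions converge weakly to $\nu_1,\dots,\nu_m$. Then the normalized zero-counting measures of the corresponding polynomials $f_d$ converge weakly to the law $\nu$ of $P(a_1,\dots,a_m)$, where the $a_l$ are free with laws $\nu_l$.
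\end{corollary}

\begin{proof}
The free models $\mu_d$ have uniformly bounded supports and converge to $\nu$ in moments. By Theorem~\ref{thm:zeros}, the zeros of $f_d$ are uniformly bounded, and every weak limit of their counting measures is a probability measure on $\R$. By Theorem~\ref{thm:asymptotics},
$$
\frac1d\log|f_d(x)|\longrightarrow\int\log|x-t|\,d\nu(t),\qquad x\in\C\setminus\R.
$$
A compactly supported probability measure on $\R$ is determined by its logarithmic potential off $\R$.
\end{proof}

Corollary~\ref{cor:weak} is the analog, for independent rotations, of the convergence theorem in \cite[Section 7]{CPP}.

\section{Further examples}\label{sec:examples}

The first example shows that the power of $d$ in Theorem~\ref{thm:zeros} is the correct one.

\begin{example}\label{ex:sharp}
Let $P=(X_1-X_2)^2$, and let $A_1$ and $A_2$ be orthogonal projections of ranks $1$ and $r=\lfloor d/2\rfloor$. After a simultaneous rotation, $X_2=A_2$ and $X_1=uu^*$, with $u$ uniform on the unit sphere. The variable $t=\|A_2u\|^2$ has the beta distribution with parameters $r$ and $d-r$. Its mean is $r/d$ and its variance is $r(d-r)/(d^2(d+1))$.

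On the plane spanned by $A_2u$ and $(1-A_2)u$, the matrix $X_1-X_2$ has trace $0$ and determinant $t-1$. So its square is $1-t$ times the identity there. On the orthogonal complement, $(X_1-X_2)^2=A_2$. Hence
$$
f(x)=x^{d-r-1}(x-1)^{r-1}\left(\Big(x-1+\frac rd\Big)^2+\frac{r(d-r)}{d^2(d+1)}\right).
$$
For even $d$, the two non-real zeros are
$$
\frac12\pm\frac{i}{2\sqrt{d+1}}.
$$
Since $\supp\mu\subset\R$, neither bound in Theorem~\ref{thm:zeros} can be replaced by $o(d^{-1/2})$.
\end{example}

\begin{example}
Let $p$ and $q$ be monic real-rooted polynomials of degree $d$, and let $A$ and $B$ be Hermitian matrices with these characteristic polynomials. The \textbf{finite free commutator} is
$$
(p\mathbin{\square_d}q)(x)=\EE\det\big(x-i(AUBU^*-UBU^*A)\big).
$$
By \cite{Campbell}, it is the multiplicative finite free convolution of the symmetrizations of $p$ and $q$ with an explicit hypergeometric polynomial.

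Suppose that the zeros of $p$ and $q$ lie in intervals of lengths $2\alpha$ and $2\beta$. The commutator does not change when scalars are added to $A$ and $B$. So Theorem~\ref{thm:zeros} shows that every zero $z$ of $p\mathbin{\square_d}q$ satisfies
$$
|\Im z|\le C\alpha\beta\,\frac{(\log d)^{3/2}}{\sqrt d},
$$
with an absolute constant $C$. It also lies within $C\alpha\beta(\log d)^{5/2}/\sqrt d$ of the support of the free commutator \cite{NS} of the zero distributions of $p$ and $q$.

By Corollary~\ref{cor:weak}, if two sequences of real-rooted polynomials have uniformly bounded zeros and converging zero distributions, then the zero distributions of their finite free commutators converge to the free commutator of the limits. Thus this asymptotic consequence of the conjecture in \cite{CMP} holds unconditionally. Whether the zeros are always exactly real is not decided by our method.
\end{example}

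\end{document}
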